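\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath}

\newcommand{\mpl}{M_{\text{Pl}}}
\newcommand{\Yeq}{Y_{\text{eq}}}
\newcommand{\Ymax}{Y_{\text{max}}}
\newcommand{\mSW}{m_{\text{SWIMP}}}
\newcommand{\stot}{\sigma_{\text{tot}}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\lum}{{\cal L}}
\newcommand{\gev}{\text{GeV}}
\newcommand{\tev}{\text{TeV}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Optimal Lower Limit on Dark Matter Production
at the Large Hadron Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the smallest collider production rate that cosmology allows
for a thermal relic, without expanding its annihilation cross section
in velocity.  Resonances, thresholds, Sommerfeld enhancement, and
coannihilation are all covered.  We identify the minimizing cross
section exactly and derive bounds in closed form.  For arbitrary
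energy dependence, unitarity enforces a floor that scales as the
inverse square of the relic yield, and a weakly coupled model nearly
saturates it.  For long-lived charged parents of superWIMPs,
nucleosynthesis makes the floor independent of the superWIMP mass.  If
a 1 TeV scalar parent annihilates to quarks with a probability that
does not fall with energy, its minimum production rate is two to three
orders of magnitude above Drell-Yan.  For WIMPs, freeze out alone
guarantees no observable signal.
\end{abstract}

\maketitle

Observations of the cosmic microwave background fix the abundance of
cold dark matter at~\cite{Planck}
\begin{equation}
\Omega_{\text{DM}}h^2 = 0.120\pm0.001 \ .
\label{omega}
\end{equation}
For weakly-interacting massive particles (WIMPs), this number is set
by thermal freeze out.  The same is true of superWIMPs~\cite{FRT},
which inherit their number density from the late decays of a thermal
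relic, typically a charged particle $L$.  In both cases an upper limit
on the abundance is a lower limit on annihilation, and therefore on
the inverse reaction at a collider.

This connection was made quantitative for lepton colliders by
Birkedal, Matchev, and Perelstein~\cite{BMP}, and for the Large Hadron
Collider (LHC) by Feng, Su, and Takayama~\cite{FST}.  Both take
$\sigma v$ to be a single power of the relative velocity $v$.  The
superWIMP limit of Ref.~\cite{FST} is also proportional to the
superWIMP mass $\mSW$ and vanishes with it.  Later work replaced the
power law with input from models~\cite{Konar}, such as specific
operators or mediators~\cite{EFT}.  The choice matters, because the
velocity expansion fails near poles and thresholds~\cite{GS,GG}.  Near
a dark photon resonance, for example, Feng and Smolinsky~\cite{FS}
found a floor on the signal for scalar dark matter but none for
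pseudo-Dirac dark matter.  Enhanced annihilation of long-lived
staus~\cite{stau} and its consequences at the LHC~\cite{LST} have been
studied within supersymmetry.  We know of no limit that holds for
arbitrary energy dependence.

Here we derive such a limit.  We treat the cross section as an unknown
function, restricted by unitarity, and minimize the collider rate
subject to the Boltzmann equation.  The minimizer can be found
exactly, both with no further restriction and in a family of narrower
classes that includes the power laws of Refs.~\cite{BMP,FST}.  We then
obtain explicit bounds and apply them to superWIMPs and WIMPs.

Let $X$ be the particle that freezes out, with mass $m$ and $g$
internal states.  Its yield $Y$ is its number density divided by the
entropy density $s$, and $x=m/T$.  As in Ref.~\cite{FST}, we assume
adiabatic expansion dominated by radiation, equal numbers of $X$ and
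$\bar X$, and Maxwell-Boltzmann distributions at the plasma
temperature.  We use vacuum cross sections and the leading-order
parton model.  We start from $Y=\Yeq$ at $x_0=15$.  A larger initial
yield would only strengthen our bounds.

Write the center-of-mass energy as $\sqrt{\hat s}=(2+\ep)m$, and let
$k$ and $\beta=v/2$ be the momentum and speed of $X$ in that frame.
We define $P(\ep)$ through the total annihilation cross section,
\begin{equation}
\stot=\frac{\pi P(\ep)}{g^2k^2}\ ,\qquad 0\le P\le N \ .
\label{P}
\end{equation}
$P$ is the sum of the annihilation probabilities of the initial
partial waves, each weighted by $2J+1$.  By unitarity~\cite{GK}, $N$
may be taken to be the weighted number of waves that participate, so
$N=1$ for scalars in the $S$-wave.  Only the numerical bound $P\le N$
will be used.

The yield obeys~\cite{GG}
\begin{align}
\dot Y&=-s\sv\,(Y^2-\Yeq^2)\ ,
\label{boltz}\\
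\sv&=\sv_0+\int_0^\infty d\ep\,P(\ep)F(\ep,x)\ ,
\label{avg}\\
F&=\frac{\pi x(2+\ep)^2K_1(2x+x\ep)}{g^2m^2K_2^2(x)}\ .
\end{align}
The optional term $\sv_0\ge0$ represents channels that are treated as
known and left out of $\stot$, such as $\gamma\gamma$ and radiative
capture for charged $X$.

We need one property of $F$.  The Bessel functions may be written
$K_\nu(z)=\sqrt{\pi/2z}\,e^{-z}B_\nu(z)$, with
\begin{equation}
B_\nu(z)=\int_0^\infty\frac{dt\,e^{-t}}{\Gamma(\nu+\frac12)}
\left(t+\frac{t^2}{2z}\right)^{\nu-1/2} ,
\end{equation}
so that
\begin{equation}
F=\frac{4\sqrt\pi\,x^{3/2}}{g^2m^2}
\left(1+\frac\ep2\right)^{3/2}e^{-x\ep}\,
\frac{B_1(2x+x\ep)}{B_2^2(x)}\ .
\label{F}
\end{equation}
$B_1$ is decreasing, and $1\le B_1\le B_2$ because $K_1\le K_2$.
Since $(1+\ep/2)^{3/2}e^{-3\ep/4}$ is also decreasing,
\begin{equation}
F\,e^{(x-3/4)\ep}\le\frac{4\sqrt\pi\,x^{3/2}}{g^2m^2}\ ,
\label{Fbound}
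\end{equation}
and the left-hand side decreases with $\ep$.

The same function $P$ determines production.  For $ij=q\bar q$ or
$gg$, detailed balance gives the spin- and color-averaged cross
section
\begin{equation}
\bar\sigma(ij\to X\bar X)=
\frac{4\pi(1+\delta_{ij})}{g_ig_j\hat s}\,\kappa_{ij}P\ ,
\label{balance}
\end{equation}
where $\kappa_{ij}$ is the fraction of $\stot$ into $ij$, $g_q=6$, and
$g_g=16$.  This requires only CPT invariance, since each pair is its
own conjugate.  The LHC cross section for events with $\ep<\ep_m$ is
\begin{align}
\sigma&=\int_0^{\ep_m}d\ep\,w(\ep)P(\ep)\ ,
\label{rate}\\
w&=\frac{8\pi}{m^2(2+\ep)^3}\sum_{ij}
\frac{\kappa_{ij}A_{ij}\lum_{ij}}{g_ig_j}\ ,\\
\lum_{ij}&=u\int_u^1\frac{dz}{z}
\left[f_i(z)f_j(u/z)+(i\leftrightarrow j)\right] .
\end{align}
The sum is over unordered pairs, $u=\hat s/E_{\text{cm}}^2$, $f_i$ are
parton distributions, and $A_{ij}$ is the acceptance.  We regard
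$\kappa_{ij}(\ep)$ and $A_{ij}(\ep)$, or lower bounds on them, as
given.  Without cuts, $w(0)=\pi\bar\lum/(36m^2)$, where
$\bar\lum=36\sum\kappa_{ij}\lum_{ij}/(g_ig_j)$ is evaluated at
threshold.

These formulas extend to coannihilation among species in mutual
equilibrium~\cite{EG}.  Then $P$ and $\sigma$ are summed over all
pairs, $\Yeq$ increases, and $F$ acquires an $\ep$-independent factor
smaller than 1.  All of the bounds below remain valid.  For
self-conjugate $X$, $g$ and $Y$ stand for half of their actual values.

We can now minimize $\sigma$.  Cosmology requires $Y(x_e)\le\Ymax$ at
some epoch $x_e\le\infty$.  We assume that, for $0<\ep\le\ep_m$,
\begin{equation}
w\,e^{(x_0-3/4)\ep}\ \text{is positive and nondecreasing.}
\label{wcond}
\end{equation}
For constant $\kappa_{ij}$ and no cuts, this holds if the luminosities
fall no faster than $\hat s^{-12}$, a mild condition away from the
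kinematic endpoint.

We allow either any $P$ obeying \eq{P}, or only those for which
$P/\phi$ is nondecreasing on $(0,\ep_m]$, where $\phi(\ep)$ is a given
positive monotonic function.  For $\ep\le\ep_m$, define
\begin{equation}
P_*=\begin{cases}
N\,\theta(\ep_0-\ep) & \text{(any shape)},\\
\min(N,c\,\phi) & \text{($P/\phi$ nondecreasing)},
\end{cases}
\label{Pstar}
\end{equation}
and set $P_*=N$ for $\ep>\ep_m$.  Given an allowed $P$, continuity
lets us choose $\ep_0$ or $c$ so that $P_*$ has the same $\sigma$.
This $P_*$ is itself allowed.  That is immediate unless $\phi$ is
increasing.  In that case $P\le N\phi/\phi(\ep_m)$, so
$c\le N/\phi(\ep_m)$ and $P_*=c\phi$ throughout the interval.  Our
central result is that {\em among all allowed cross sections with a
given collider rate, $P_*$ leaves the smallest yield at every time.}

To prove this, note that $P_*-P$ changes sign at most once on
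$(0,\ep_m]$, from positive to negative.  This is clear for the step
function.  In the second case, $P>P_*$ at one energy implies
$P>c\phi$ there, and so $P>c\phi\ge P_*$ at all higher energies.  Let
$\ep_c$ be the crossing point.  (If there is none, equal rates force
$P=P_*$ on the interval.)  By Eqs.~(\ref{Fbound}) and (\ref{wcond}),
$r=F/w$ decreases with $\ep$ for every $x\ge x_0$.  Equality of the
rates then gives
\begin{multline}
\int_0^{\ep_m}d\ep\,(P_*-P)F\\
=\int_0^{\ep_m}d\ep\,w\,(P_*-P)\,[r(\ep)-r(\ep_c)]\ge0\ ,
\end{multline}
because the last two factors have the same sign.  Energies above
$\ep_m$ add a nonnegative term.  Thus $\sv_*\ge\sv$ at all
temperatures simultaneously.

Next, \eq{boltz} implies that $D=Y-\Yeq$ and $\Delta=Y-Y_*$ satisfy
\begin{align}
\dot D+s\sv(Y+\Yeq)D&=-\dot Y_{\text{eq}}\ ,\\
\dot\Delta+s\sv(Y+Y_*)\Delta&=s\,(\sv_*-\sv)\nonumber\\
&\quad\times(Y_*^2-\Yeq^2)\ .
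\end{align}
A first-order linear equation with nonnegative source and initial
value has a nonnegative solution.  Since $\Yeq$ decreases for
$x\ge x_0$, the first equation gives $Y\ge\Yeq$ for any $P$, including
$P_*$.  The second then gives $Y\ge Y_*$, which completes the proof.

The optimal limit is therefore the rate of $P_*$, with $\ep_0$ or $c$
set to the smallest value for which $Y_*(x_e)\le\Ymax$.  It is
attained, so it cannot be raised without further assumptions.  For
$\phi=\hat s\beta^{2n+1}$, the minimizer has $\stot v\propto v^{2n}$
below $\ep_m$.  The ansatz of Ref.~\cite{FST} is thus the worst case
among all cross sections for which $\stot v^{1-2n}$ does not decrease.
The rearrangement used above is a form of the bathtub
principle~\cite{LL}.  A related optimization over unknown functions is
used in halo-independent analyses of direct detection~\cite{FIW}.

For explicit bounds, we rewrite \eq{boltz} as
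\begin{equation}
\frac{d}{dt}\frac1Y=s\sv\left(1-\frac{\Yeq^2}{Y^2}\right)\le s\sv\ .
\label{inverse}
\end{equation}
Here $s\,dt=\sqrt{\pi g_*/45}\,\mpl\,m\,dx/x^2$, with $g_*$ as defined
in Ref.~\cite{GG} and $\mpl=1.22\times10^{19}~\gev$.  Let $\bar g$ be
an upper bound on $g_*$.  For the standard model plasma we take
$\sqrt{\bar g}=11$.  Integrating from any $x_1\ge x_0$ to $x_e$, and
using $Y(x_1)\ge\Yeq(x_1)$ and \eq{Fbound}, we obtain
\begin{equation}
\frac1\Ymax\le\frac1{\Yeq(x_1)}+\Lambda_0
+C\int_0^\infty d\ep\,P\,G\ ,
\end{equation}
where $\Lambda_0=\int s\sv_0\,dt$, $\bar x=x_1-\frac34$, and
\begin{equation}
C=\sqrt{\frac{16\pi^3\bar g}{45}}\,\frac{\mpl}{g^2m}\ ,\qquad
G=\int_{\bar x}^{x_e}\frac{dy\,e^{-y\ep}}{\sqrt{\pi y}}\ .
\end{equation}
The kernel $G$ is familiar from the treatment of narrow
resonances~\cite{GG,FS}.  Replacing $\sqrt y$ by $\sqrt{y-\bar x}$
shows that
\begin{equation}
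G\le e^{-\bar x\ep}\,\min\left(\ep^{-1/2},\,2\sqrt{x_e/\pi}\right) .
\label{Gbound}
\end{equation}
Using this and $P\le N$ to bound the contribution of energies above
$\ep$, we arrive at the sum rule
\begin{align}
\int_0^\ep d\ep'\,P\,G\ \ge\ I(\ep)&\equiv
\frac1C\left[\frac1\Ymax-\frac1{\Yeq(x_1)}-\Lambda_0\right]
\nonumber\\
&\quad-\frac{Ne^{-\bar x\ep}}{\bar x\sqrt\ep}\ .
\label{sumrule}
\end{align}
No freeze-out approximation has been made.  Any $x_1$ with $I>0$ may
be used.  In our applications it can be chosen so that
$I\simeq1/(C\Ymax)$ to within several percent.

Suppose first that $P$ falls no faster than a power, meaning that
$\ep^pP$ is nondecreasing on $(0,\ep_m]$.  The class $p=-\frac12$
contains every positive combination of the power laws of
Ref.~\cite{FST}.  For nonrelativistic motion, $p=0$ also admits
Coulomb Sommerfeld enhancement, $p=\frac12$ admits zero-range $S$-wave
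interactions of any strength~\cite{BH}, and $p=\frac32$ admits an
$s$-channel pole anywhere below threshold.  For $\ep'<\ep\le\ep_m$,
\begin{equation}
P(\ep')\le\min\left[N,\,P(\ep)\,(\ep/\ep')^p\right] .
\end{equation}
We insert this in \eq{sumrule}.  For $p<\frac12$, we keep the second
entry, extend the $\ep'$ integral to infinity, and perform it before
the $y$ integral.  The result is
\begin{equation}
P(\ep)\ge\frac{\sqrt\pi\,(\frac12-p)}{\Gamma(1-p)}\,
\bar x^{1/2-p}\,\ep^{-p}\,I(\ep)\ .
\label{linear}
\end{equation}
For $p\ge\frac12$, we use $G\le\ep'^{-1/2}$ and split the integral at
$\ep'=\ep\,[P(\ep)/N]^{1/p}$, which gives
\begin{align}
P\left(1+\ln\frac NP\right)&\ge\frac{I(\ep)}{2\sqrt\ep}
&&(p=\tfrac12),
\label{half}\\
P&\ge N\left[\frac{(2p-1)I(\ep)}{4pN\sqrt\ep}\right]^{2p}
&&(p>\tfrac12).
\label{steep}
\end{align}
These bounds hold energy by energy and do not require \eq{wcond}.
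Combining \eq{linear} at $p=0$ with $P\le N$ recovers the unitarity
limit on the mass~\cite{GK,Berger}.

Now let $P$ be arbitrary.  Set $I=I(\ep_m)$ and $\ep_0=(I/2N)^2$, and
define $Q=Pe^{-\bar x\ep}\theta(\ep_m-\ep)$.  Then $0\le Q\le N$, and
Eqs.~(\ref{Gbound}) and (\ref{sumrule}) give
$\int d\ep\,Q/\sqrt\ep\ge2N\sqrt{\ep_0}$.  For any $q\ge0$,
\begin{equation}
\left[Q-N\theta(\ep_0-\ep)\right]
\left(\ep^q-\ep_0^{q+1/2}\ep^{-1/2}\right)\ge0\ .
\end{equation}
Integration yields $\int d\ep\,\ep^qQ\ge N\ep_0^{q+1}/(q+1)$.  If
$w\ge w_q\ep^qe^{-\bar x\ep}$ on $(0,\ep_m]$, it follows that
\begin{equation}
\sigma\ge\frac{Nw_q}{q+1}\left(\frac{I}{2N}\right)^{2q+2} .
\end{equation}
Positive $q$ describes cuts whose acceptance vanishes at threshold.
For the inclusive rate, \eq{wcond} allows $q=0$ and $w_0=w(0)$, and so
\begin{equation}
\sigma\ \ge\ \frac{\pi\bar\lum I^2}{144Nm^2}\ \simeq\
\frac{5\,g^4\bar\lum}{256\pi^2\bar gN\,\mpl^2\Ymax^2}\ .
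\label{floor}
\end{equation}
The last expression does not involve the freeze-out temperature, and
at fixed $\Ymax$ it depends on $m$ only through the parton luminosity.
If the abundance must be reached by a finite $x_e$, the second entry
in \eq{Gbound} also gives
\begin{equation}
\sigma\ge\tfrac12\,w(0)\,I\sqrt{\pi/x_e}\ ,
\label{deadline}
\end{equation}
which involves $N$ only through the exponentially small term in $I$.

The floor exists in every partial wave.  A narrow resonance at small
$\ep_R$ satisfies the sum rule with an area
$\int d\ep\,P\simeq I\sqrt{\ep_R}$, which vanishes as $\ep_R\to0$.
This scaling is why no floor appeared for $S$-wave annihilation in
Ref.~\cite{FS}.  However, a peak of height at most $N$ needs a width
of at least $I\sqrt{\ep_R}/N$ to hold this area.  For $\ep_R<4\ep_0$
that width exceeds $\ep_R$, and the narrow-width approximation fails.
The area can never fall below $N\ep_0$.

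Equation~(\ref{floor}) is close to the exact optimum when $g_*=\bar g$
is constant, $x_e=\infty$, and $I\simeq1/(C\Ymax)$.  Take
$P=Nf(\ep/\ep_1)$, with $0\le f\le1$ integrable and $\ep_1$ small, and
choose $x_2$ so that $\Yeq(x_2)=\eta\Ymax$ with $\eta\ll1$.  For
$x>x_2$, and as long as $Y>\Ymax$, the factor dropped in \eq{inverse}
exceeds $1-\eta^2$.  Since $B_2=1+{\cal O}(1/x)$, \eq{F} gives
\begin{equation}
\int_{x>x_2}\!dt\,s\sv\ge C\int\frac{d\ep\,P}{\sqrt\ep}\,
\left[1-{\cal O}(\sqrt{x_2\ep_1})\right] .
\end{equation}
Up to these small corrections, then, $\int d\ep\,P/\sqrt\ep=I$ is
sufficient to meet the abundance limit.  The corresponding rate
exceeds \eq{floor} by the factor
\begin{equation}
\rho=4\int_0^\infty dz\,f\,\Big/
\left(\int_0^\infty\frac{dz\,f}{\sqrt z}\right)^2 ,
\end{equation}
which equals 1 for a step function.

Simple mediators come close to the step.  For charged scalar $X$,
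Coulomb attraction makes $S$-wave decay widths into $X\bar X$
independent of $E=m\ep$ when $E\ll\alpha^2m$.  Consider a neutral
scalar of mass $2m$ with equal widths $\Gamma\ll\alpha^2m$ into
$X\bar X$ and into partons.  It gives $P=(1+E^2/\Gamma^2)^{-1}$, and
so $\rho=4/\pi$.  Alternatively, take two such scalars, one decaying
to each channel with width $\Gamma$, mixed by an off-diagonal mass
$\Gamma/2$.  This is the two-pole Butterworth filter~\cite{Butter},
with
\begin{equation}
P=\left|\frac{\Gamma^2/2}{(E+i\Gamma/2)^2-\Gamma^2/4}\right|^2
=\frac{1}{1+4E^4/\Gamma^4}
\end{equation}
and $\rho=(8/\pi)\tan(\pi/8)=1.055$.  Both models are weakly coupled.
In this regime, imposing causality or perturbativity could raise the
floor by at most 6\%.

We apply these results first to superWIMPs.  Coulomb scattering keeps
$L$ in kinetic equilibrium long after freeze out.  Counting both
charges, \eq{omega} gives $\Ymax=2.2\times10^{-10}~\gev/\mSW$.  For
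long lifetimes there is a much stronger constraint, found after
Ref.~\cite{FST}: bound states of $L^-$ with helium catalyze $^6$Li
production at $T\approx10~\text{keV}$~\cite{Pospelov}.  In the limit
of long lifetime, Ref.~\cite{Hamaguchi} finds that the $L^-$ yield
before decay must be below $1.4\times10^{-16}$.
Reference~\cite{Berger} adopts the more conservative value $10^{-15}$
for lifetimes above $10^5~\text{s}$.  We take these limits as inputs.
Their nuclear uncertainties are discussed in Ref.~\cite{nuclear}.
Neither depends on $\mSW$.

\begin{table}[tb]
\caption{Lower bounds for scalar $L$ with $m=1~\tev$, $N=1$, and
$\ep_m=0.83$.  The first column uses the relic density with
$\mSW=0.6\,m$, and the others use nucleosynthesis.  Rows labeled by
$p$ bound $P(\ep_m)$ through Eqs.~(\ref{linear})--(\ref{steep}).  The
last row bounds $\sigma/\bar\lum$ through \eq{floor}.  Bounds are
rounded down.
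\label{table:I}}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\Ymax$ & $3.6\times10^{-13}$ & $10^{-15}$ & $1.4\times10^{-16}$\\
$x_1$ & 23 & 28 & 30\\
$I$ & $6.0\times10^{-6}$ & $2.2\times10^{-3}$ & $1.59\times10^{-2}$\\
\hline
$p=-1/2$ & $2.4\times10^{-4}$ & 0.10 & 0.84\\
$p=0$ & $2.5\times10^{-5}$ & 0.010 & 0.076\\
$p=1/2$ & $2.0\times10^{-7}$ & $1.2\times10^{-4}$
 & $1.1\times10^{-3}$\\
$p=3/2$ & $1.0\times10^{-17}$ & $5.2\times10^{-10}$
 & $1.9\times10^{-7}$\\
\hline
any shape & $3.0\times10^{-7}$ fb & 0.041 fb & 2.1 fb
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table:I} evaluates the bounds for $g=N=1$.  Following
Ref.~\cite{FST}, we count only events with $v^2<2$, so that
$\ep_m=0.83$.  We use $C=4.46\times10^{17}~\tev/m$ and
$\Yeq\ge1.35\times10^{-3}x^{3/2}e^{-x}$.  In the first column all
channels are included in $P$, and $\Lambda_0=0$.  In the others we
allow $\Lambda_0=5\times10^{12}$, the size implied by ordinary slepton
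yields for $m\ge0.5~\tev$~\cite{Hamaguchi}.  A value ten times larger
would lower $I$ by less than 5\%.

The $p=-\frac12$ entry in the first column is the counterpart of the
$S$-wave limit of Ref.~\cite{FST}.  The entries below it show how
strongly that limit relies on the assumed shape.  The entries beside
it show that, in the same class, nucleosynthesis raises the limit by
factors of more than 400 and 3000.

These rates can be compared with Drell-Yan production without choosing
parton distributions.  For an SU(2) singlet scalar and
$\hat s\gg m_Z^2$, the Drell-Yan cross section is \eq{balance} with
$\kappa_{q\bar q}P$ replaced by $\alpha_Y^2c_q\beta^3$.  Here
$\alpha_Y\simeq0.0105$ is the hypercharge coupling, $c_u=17/72$, and
$c_d=5/72$.  Take $\kappa_{q\bar q}=0.2$ for five flavors, as in
Ref.~\cite{FST}, and $m\ge0.5~\tev$.  If $P$ is nondecreasing,
\eq{linear} gives, for every flavor and every $0.5\le\beta\le0.7$,
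\begin{equation}
\frac{\bar\sigma}{\bar\sigma_{\text{DY}}}\ge
\frac{1}{\beta^3}\,\frac{m}{\tev}\times
\begin{cases}
76, & \Ymax=10^{-15},\\
580, & \Ymax=1.4\times10^{-16}.
\end{cases}
\label{DY}
\end{equation}
At $m=1~\tev$ these ratios exceed 200 and 1600.  For comparison,
Ref.~\cite{FST} obtained 2 to 50 by assuming pure $P$-wave
annihilation.  Such particles are targets of existing ionization
searches~\cite{HSCP}.  Converting \eq{DY} to a mass limit requires
detector efficiencies, and we do not attempt it.

Even the floor for arbitrary shapes can exceed Drell-Yan.  The
luminosities decrease with $\hat s$, and
$\int d\hat s\,\beta^3/\hat s^2=1/(10m^2)$, so
\begin{equation}
\sigma_{\text{DY}}\le\frac25\,\alpha_Y^2c_u\,
\frac{\pi}{36m^2}\sum_q\lum_{q\bar q}\ ,
\end{equation}
with $\lum_{q\bar q}$ taken at threshold.  For
$\Ymax=1.4\times10^{-16}$, \eq{floor} then implies
$\sigma/\sigma_{\text{DY}}\ge1.2\,(m/\tev)^2$.

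The minimizing events, however, have $\beta\le\sqrt{\ep_0}$, which is
below $10^{-2}$ at 1 TeV, and would be very hard to see as tracks.
The rate rises quickly once annihilation is less concentrated at
threshold.  If energies between $\ep_g$ and $\ep_m$ supply a fraction
$\zeta$ of the integral in \eq{sumrule}, then by \eq{Gbound} they
contribute at least $\zeta\,w(0)I\sqrt{\ep_g}$ to $\sigma$.  A recent
CMS search reaches speeds as low as 0.15~\cite{scouting}.  For pairs
with $\beta>0.15$ and $\Ymax=10^{-15}$, the bound before cuts is
$11\,\zeta\bar\lum\,(\tev/m)~\text{fb}$, whatever the shape of $P$.

At a lepton collider, $\bar\sigma=\pi\kappa_{e^+e^-}P/\hat s$, and the
energy can be tuned.  Since $\int d\ep\,G\le2/\sqrt{\pi\bar x}$, the
sum rule requires, for any shape,
\begin{equation}
\sup_{\ep'<\ep}P(\ep')\ge\tfrac12\sqrt{\pi\bar x}\,I(\ep)\ .
\end{equation}
The peak cross section therefore remains linear in $1/\Ymax$.  For
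$\Ymax=10^{-15}$, it must reach
$2.3\,\kappa_{e^+e^-}(\tev/m)~\text{pb}$ somewhere between $2m$ and
$2.3m$, before beam spread and initial state radiation.

Finally, we consider WIMPs, for which
$\Ymax=2.2\times10^{-10}~\gev/m$.  A complex scalar with $m=100~\gev$
has $I\simeq10^{-7}$.  If its abundance must be in place by
$T=1~\text{MeV}$, \eq{deadline} gives
$\sigma\ge9\times10^{-4}\,\bar\lum~\text{fb}$.  A step with
$x_e\ep_0\ll1$ attains this bound up to the factor
$\sqrt{\bar g/g_*}<4$.  Inclusive rates of a few times
$10^{-3}\,\bar\lum~\text{fb}$ are thus compatible with \eq{omega}.
This is far below the $19~\text{fb}$ monojet rate that
Ref.~\cite{FST} found for $P$-wave annihilation, which was already
lost in the background.  Neutral particles may also leave kinetic
equilibrium early near a resonance~\cite{Binder}, and our bounds do
not cover that case.

To summarize, we have found the minimum collider rate of a thermal
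relic for given mass, spin, and branching fractions, with the velocity
expansion replaced by unitarity.  The minimizer is \eq{Pstar}.  The
limit is linear in $1/\Ymax$ if the annihilation probability falls no
faster than $\ep^{-p}$ with $p<\frac12$.  In general it is quadratic,
as in \eq{floor}, and weakly coupled mediators nearly attain it.  For
WIMPs the floor is too low to observe.  For superWIMP parents that
survive nucleosynthesis it is independent of the superWIMP mass and
can exceed the Drell-Yan rate.  If their annihilation probability to
quarks does not fall with energy, they must be produced at rates
orders of magnitude larger still.

\begin{thebibliography}{99}

\bibitem{Planck}
N.~Aghanim {\em et al.} (Planck Collaboration),
Astron.\ Astrophys.\ {\bf 641}, A6 (2020).

\bibitem{FRT}
J.~L.~Feng, A.~Rajaraman, and F.~Takayama,
Phys.\ Rev.\ Lett.\ {\bf 91}, 011302 (2003).

\bibitem{BMP}
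A.~Birkedal, K.~Matchev, and M.~Perelstein,
Phys.\ Rev.\ D {\bf 70}, 077701 (2004), hep-ph/0403004.

\bibitem{FST}
J.~L.~Feng, S.~Su, and F.~Takayama,
Phys.\ Rev.\ Lett.\ {\bf 96}, 151802 (2006), hep-ph/0503117.

\bibitem{Konar}
P.~Konar, K.~Kong, K.~T.~Matchev, and M.~Perelstein,
arXiv:0902.2000.

\bibitem{EFT}
M.~Beltran, D.~Hooper, E.~W.~Kolb, Z.~A.~C.~Krusberg, and
T.~M.~P.~Tait, JHEP {\bf 09} (2010) 037;
G.~Busoni, A.~De~Simone, T.~Jacques, E.~Morgante, and A.~Riotto,
JCAP {\bf 03} (2015) 022.

\bibitem{GS}
K.~Griest and D.~Seckel, Phys.\ Rev.\ D {\bf 43}, 3191 (1991).

\bibitem{GG}
P.~Gondolo and G.~Gelmini, Nucl.\ Phys.\ B {\bf 360}, 145 (1991).

\bibitem{FS}
J.~L.~Feng and J.~Smolinsky,
Phys.\ Rev.\ D {\bf 96}, 095022 (2017), arXiv:1707.03835.

\bibitem{stau}
M.~Ratz, K.~Schmidt-Hoberg, and M.~W.~Winkler, arXiv:0808.0829;
J.~Pradler and F.~D.~Steffen, arXiv:0808.2462;
J.~Heisig, J.~Kersten, B.~Panes, and T.~Robens, arXiv:1310.2825.

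\bibitem{LST}
J.~M.~Lindert, F.~D.~Steffen, and M.~K.~Trenkel, arXiv:1106.4005.

\bibitem{GK}
K.~Griest and M.~Kamionkowski,
Phys.\ Rev.\ Lett.\ {\bf 64}, 615 (1990);
I.~Baldes and K.~Petraki, arXiv:1703.00478.

\bibitem{EG}
J.~Edsj\"o and P.~Gondolo, Phys.\ Rev.\ D {\bf 56}, 1879 (1997).

\bibitem{LL}
E.~H.~Lieb and M.~Loss, {\em Analysis}, 2nd ed.\
(American Mathematical Society, 2001), Theorem 1.14.

\bibitem{FIW}
F.~Ferrer, A.~Ibarra, and S.~Wild, arXiv:1506.03386.

\bibitem{BH}
E.~Braaten and H.-W.~Hammer,
Phys.\ Rev.\ D {\bf 88}, 063511 (2013).

\bibitem{Berger}
C.~F.~Berger, L.~Covi, S.~Kraml, and F.~Palorini, arXiv:0807.0211.

\bibitem{Butter}
S.~Butterworth, Exp.\ Wireless and the Wireless Engineer
{\bf 7}, 536 (1930).

\bibitem{Pospelov}
M.~Pospelov, Phys.\ Rev.\ Lett.\ {\bf 98}, 231301 (2007),
hep-ph/0605215.

\bibitem{Hamaguchi}
K.~Hamaguchi, T.~Hatsuda, M.~Kamimura, Y.~Kino, and T.~T.~Yanagida,
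Phys.\ Lett.\ B {\bf 650}, 268 (2007), hep-ph/0702274.

\bibitem{nuclear}
K.~Jedamzik, arXiv:0710.5153; J.~Pradler, arXiv:0909.3429.

\bibitem{HSCP}
CMS Collaboration, JHEP {\bf 04} (2025) 109, arXiv:2410.09164;
ATLAS Collaboration, JHEP {\bf 07} (2025) 140, arXiv:2502.06694.

\bibitem{scouting}
CMS Collaboration, arXiv:2601.20063.

\bibitem{Binder}
T.~Binder, T.~Bringmann, M.~Gustafsson, and A.~Hryczuk,
Phys.\ Rev.\ D {\bf 96}, 115010 (2017).

\end{thebibliography}

\end{document}
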